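\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{Rema}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\textnormal{D}}
\newcommand{\Lip}{\textnormal{Lip}}
\newcommand{\Bc}{B_{2,1}^{\frac52}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}

\title[Low Mach number limit with axisymmetric data]{A short proof of the low Mach number limit for the isentropic Euler system with axisymmetric data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hmidi's theorems on the low Mach number limit for the three-dimensional isentropic Euler system with ill-prepared axisymmetric data without swirl. One argument covers both the subcritical spaces $H^s$, $s>\frac52$, and the critical space $\Bc$. In the critical case it gives a stronger result: for any bounded family of data, the lifespan is at least of order $\log\log\log\frac1\eps$, and the acoustic part is $O(\eps^\sigma)$ in $L^1_T\Lip$ for every $\sigma<\frac12$. The proof rests on two observations. A frequency-dependent damping, added to both sides of the acoustic equation, removes the loss of derivatives in the Strichartz estimate. The Jacobian of the flow is a quotient of densities, hence a Lipschitz function, and this reduces the logarithmic estimate of the vorticity to the chain rule.
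\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider a slightly compressible isentropic fluid filling $\RR^3$. After the usual rescaling, its velocity $v_\eps$ and the fluctuation $c_\eps$ of its sound speed solve
\begin{equation}\label{CE}
\left\{
\begin{array}{l}
\partial_t v_\eps+v_\eps\cdot\nabla v_\eps+\bar\gamma c_\eps\nabla c_\eps+\frac1\eps\nabla c_\eps=0\\[0.4ex]
\partial_t c_\eps+v_\eps\cdot\nabla c_\eps+\bar\gamma c_\eps\diver v_\eps+\frac1\eps\diver v_\eps=0\\[0.4ex]
(v_\eps,c_\eps)|_{t=0}=(v_{0,\eps},c_{0,\eps}),
\end{array}
\right.
\end{equation}
where $\bar\gamma>0$ is fixed and $\eps\in]0,1]$ is the Mach number. We write $\QQ v=\nabla\Delta^{-1}\diver v$ and $\PP v=v-\QQ v$. As $\eps\to0$, one expects the acoustic part $(\QQ v_\eps,c_\eps)$ to disappear and $\PP v_\eps$ to approach a solution of the incompressible Euler system
\begin{equation}\label{IE}
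\partial_t v+v\cdot\nabla v+\nabla p=0,\qquad \diver v=0,\qquad v|_{t=0}=v_0.
\end{equation}
Klainerman and Majda \cite{KM1,KM2} justified this limit for well-prepared data. Ukai \cite{Ukai} treated ill-prepared data by using the dispersion of acoustic waves, and Dutrifoy and Hmidi \cite{DH} reached rough two-dimensional limits by means of Strichartz estimates.

Smooth solutions of \eqref{CE} may blow up \cite{Sideris}. One can nevertheless hope that their lifespan $T_\eps$ tends to infinity when the limit system is globally well-posed. For axisymmetric flows without swirl, global existence for \eqref{IE} goes back to Ukhovskii and Yudovich \cite{UY}. It was proved in $H^s$, $s>\frac52$, by Shirota and Yanagisawa \cite{SY}, and in critical Besov spaces by Abidi, Hmidi and Keraani \cite{AHK}.

For such flows, Hmidi \cite{H} proved that $T_\eps\gtrsim\log\log\log\frac1\eps$ when the data are bounded in $H^s$, $s>\frac52$, and he justified the incompressible limit. In the critical space $\Bc$ he obtained $T_\eps\to+\infty$ and the same limit under the assumption
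\begin{equation}\label{strong}
\sum_{q\ge-1}2^{\frac52q}\sup_{0<\eps\le1}\|\Delta_q(v_{0,\eps},c_{0,\eps})\|_{L^2}<+\infty.
\end{equation}
His critical bounds depend on the frequency profile of the data, which is measured in heterogeneous spaces $B_{2,1}^{\frac52,\Psi}$ (see Definition \ref{defB}). Hmidi and Sulaiman \cite{HS} carried out the same program in two dimensions, with the same kind of assumption and the same dependence on the profile.

The purpose of this paper is to give a short proof of the theorems of \cite{H}. It turns out that \eqref{strong} is unnecessary and that the subcritical rates already hold at the critical regularity.

\begin{thm}\label{main}
Let $M\ge1$ and $\sigma\in]0,\frac12[$. Let $(v_{0,\eps},c_{0,\eps})_{0<\eps\le1}$ be axisymmetric data without swirl such that
$$
\sup_{0<\eps\le1}\|(v_{0,\eps},c_{0,\eps})\|_{\Bc}\le M.
$$
Then \eqref{CE} has a unique maximal solution $(v_\eps,c_\eps)\in C([0,T_\eps[;\Bc)$, with the following properties.
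\begin{enumerate}
\item There are $\kappa=\kappa(\bar\gamma)>0$ and $\eps_0=\eps_0(\bar\gamma,M,\sigma)>0$ such that, for $\eps\le\eps_0$,
$$
T_\eps>\tilde T_\eps:=\frac{\kappa}{M}\log\log\log\frac1\eps
\qquad\hbox{and}\qquad
\|(\QQ v_\eps,c_\eps)\|_{L^1_{\tilde T_\eps}B^1_{\infty,1}}\le\eps^\sigma.
$$
In particular $\|(\diver v_\eps,\nabla c_\eps)\|_{L^1_{\tilde T_\eps}L^\infty}\le C\eps^\sigma$.
\item Let $X$ be $H^s$ with $s>\frac52$, or $B_{2,1}^{\frac52,\Psi}$ with $\Psi$ admissible. If $(v_{0,\eps},c_{0,\eps})\in X$, then $(v_\eps,c_\eps)\in C([0,T_\eps[;X)$.
\item Suppose that $\PP v_{0,\eps}\to v_0$ in $L^2$. Then \eqref{IE} has a unique solution $v\in C(\RR_+;\Bc)$, and $\PP v_\eps\to v$ in $L^\infty_{loc}(\RR_+;L^2)$. More precisely, for every $T>0$ and all small $\eps$,
$$
\|\PP v_\eps-v\|_{L^\infty_TL^2}\le C_T\big(\|\PP v_{0,\eps}-v_0\|_{L^2}+\eps^\sigma\big).
$$
If the data are bounded in a space $X$ as in $(2)$, then $v\in C(\RR_+;X)$.
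\end{enumerate}
\end{thm}

\begin{Rema}
Theorem \ref{main} contains Theorems 1, 2 and 3 of \cite{H}. Their respective hypotheses are boundedness in $H^s$, condition \eqref{strong}, and boundedness in $B_{2,1}^{\frac52,\Psi}$, and each of these implies boundedness in $\Bc$. The first two theorems can then be read off directly (see Remark \ref{large} for values of $\eps$ that are not small). The third gives, for small $\eps$, a lifespan of order $\log\log\log\frac1{\Phi(\eps)}$ and an acoustic bound $O(\Phi^{\frac13}(\eps))$, where
$$
\Phi(\eps)=\eps^{\frac1{2\beta}}+\frac{1}{\Psi\big(\log\eps^{-\frac1{2\beta}}\big)},\qquad\beta>2.
$$
Since $\Phi(\eps)\ge\eps^{\frac14}$, both bounds follow from $(1)$ with $\sigma=\frac1{12}$.
\end{Rema}

Let us explain how we deal with the two difficulties of the critical case identified in \cite{H}.

The first concerns the acoustic part. When the nonlinearity is treated as a source term, it has one derivative less than the solution, and the usual Strichartz estimate does not recover this derivative. This is the reason for the spaces $B_{2,1}^{\frac52,\Psi}$ in \cite{H,HS}. However, at frequency $\lambda$ the loss is harmless during a time $\lambda^{-1}$, and in that time a sound wave travels $\eps^{-1}$ wavelengths, which is enough to disperse. We exploit this by adding $\lambda$ times the unknown to both sides of the localized equation before applying Duhamel's formula. This device is a smooth version of the splitting of time into frequency-dependent intervals used by Bahouri and Chemin \cite{BC}, Burq, G\'erard and Tzvetkov \cite{BGT}, Koch and Tzvetkov \cite{KT}, and Kenig and Koenig \cite{KK}. We are not aware of an earlier use of it in the present problem.

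The second difficulty is the lack of a Beale--Kato--Majda criterion. As in Vishik \cite{Vishik} and in \cite{AHK,H}, we split the initial vorticity into dyadic pieces and transport each piece separately. The transport formula contains the factor $\exp(-\int\diver v_\eps\,dt)$. In \cite{H} this factor is given only the regularity of $\diver v_\eps$, which leads to a long paradifferential analysis in spaces of positive and negative index. But by conservation of mass the factor is a quotient of densities, and the density is Lipschitz. In other words, we use the classical conservation of the potential vorticity $\Omega^\theta/(r\rho)$. Each piece can then be bounded directly in $L^2$, $L^\infty$ and $\Lip$, and Bernstein's inequalities finish the estimate.

The proof uses no paraproducts, no Lorentz spaces and no transport estimates in Besov spaces. Apart from textbook facts, the only result we quote is the local theory of symmetric hyperbolic systems.

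Section 2 fixes the notation and recalls this local theory. Sections 3 and 4 contain the energy and Strichartz estimates, which require no symmetry. Section 5 deals with the vorticity, and Theorem \ref{main} is proved in Section 6. Two elementary lemmas are proved in the Appendix.

\section{The functional tool box}

The letter $C$ and the symbol $\lesssim$ refer to constants depending only on $\bar\gamma$ and on the cut-off $\chi$ below. Further dependence is shown by a subscript. Vectors and matrices carry the Euclidean norm. We set $|\DD|=\sqrt{-\Delta}$, $\|f\|_{\Lip}=\|f\|_{L^\infty}+\|\nabla f\|_{L^\infty}$ and $L^p_TX=L^p([0,T];X)$.

\subsection{Littlewood-Paley theory and Besov spaces}
Fix a smooth radial function $\chi:\RR^3\to[0,1]$, equal to $1$ for $|\xi|\le\frac12$ and to $0$ for $|\xi|\ge1$. Put
$$
S_q=\chi(2^{-q}\DD)\quad(q\ge0),\qquad S_q=0\quad(q<0),\qquad\Delta_q=S_{q+1}-S_q.
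$$
Thus $f=\sum_{q\ge-1}\Delta_qf$. The spectrum of $\Delta_qf$ lies in $\{|\xi|\le2^{q+1}\}$, and also in $\{|\xi|\ge2^{q-1}\}$ if $q\ge0$. The operators $S_q$ and $\Delta_q$ are uniformly bounded on every $L^p$. We use Bernstein's inequalities \cite[Chapter 2]{BCD} in the form
$$
\|\nabla^k\Delta_qf\|_{L^b}\lesssim2^{q(k+\frac3a-\frac3b)}\|\Delta_qf\|_{L^a}\quad(k=0,1;\ a\le b),
\qquad
\|\Delta_qf\|_{L^\infty}\lesssim2^{-q}\|\nabla f\|_{L^\infty}\quad(q\ge0).
$$
If $u\in H^1$ is divergence free, then $\nabla u$ is obtained from $\Omega=\curl u$ by a Fourier multiplier which is homogeneous of degree $0$ and smooth away from the origin. Hence
\begin{equation}\label{BS}
\|\nabla u\|_{L^\infty}\lesssim\|\Omega\|_{L^2}+\sum_{j\ge0}\|\Delta_j\Omega\|_{L^\infty}.
\end{equation}
The norm of $B^s_{p,1}$ is $\sum_q2^{qs}\|\Delta_qf\|_{L^p}$. We have $\Bc\hookrightarrow B^1_{\infty,1}\hookrightarrow C^1\cap\Lip$. The following spaces from \cite{H} are needed only for the persistence statements in Theorem \ref{main}.

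\begin{defi}\label{defB}
A function $\Psi:[-1,+\infty[\to]0,+\infty[$ is \emph{admissible with constant $K\ge1$} if it is nondecreasing and $\Psi(q+1)\le K\Psi(q)$ for all integers $q\ge-1$. For $p\in\{1,2\}$ and $X=B_{2,p}^{\frac52,\Psi}$ we set
$$
\|f\|_X=\big\|\Psi(q)2^{\frac52q}\|\Delta_qf\|_{L^2}\big\|_{\ell^p},\qquad
\|f\|_{\widetilde L^\infty_TX}=\big\|\Psi(q)2^{\frac52q}\|\Delta_qf\|_{L^\infty_TL^2}\big\|_{\ell^p}.
$$
\end{defi}
The choice $\Psi=1$, $p=1$ gives $\Bc$, and the choice $\Psi(q)=2^{(s-\frac52)q}$, $p=2$ gives $H^s$. If $f\in C([0,T];L^2)$ and $\|f\|_{\widetilde L^\infty_TX}<\infty$, then $f\in C([0,T];X)$, because its dyadic series converges in $X$ uniformly in time.

\subsection{Local theory}
Until Section 6 we fix $\eps$ and drop it from the unknowns. With $U=(v,c)$, the system \eqref{CE} reads
\begin{equation}\label{sym}
\partial_tU+\sum_{k=1}^3A_k(U)\partial_kU+\frac1\eps LU=0,\qquad
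A_k(U)=\begin{pmatrix}v^kI_3&\bar\gamma c\,e_k\\ \bar\gamma c\,e_k^{\top}&v^k\end{pmatrix},\qquad
LU=\begin{pmatrix}\nabla c\\ \diver v\end{pmatrix}.
\end{equation}
This is a symmetric hyperbolic system whose coefficients are affine in $U$. Set
$$
V(t)=\int_0^t\|\nabla U(\tau)\|_{L^\infty}d\tau.
$$
The following result is standard for such systems, see \cite[Chapter 4]{BCD} or \cite{XK}.

\begin{prop}\label{local}
For each $\eps>0$ and $U_0\in\Bc$, the system \eqref{sym} has a unique maximal solution
$U\in C([0,T_\eps[;\Bc)\cap C^1([0,T_\eps[;B_{2,1}^{\frac32})$, with $T_\eps>0$. If $T_\eps<\infty$, then $V(t)\to+\infty$ as $t\to T_\eps$.
\end{prop}

From now on $U$ denotes this solution, $\|U_0\|_{\Bc}\le M$ with $M\ge1$, and $0\le t\le T<T_\eps$.

\section{Energy estimates}

The estimate of this section is the classical one, with the weights of \cite{H}. We include a direct proof. The block $U_q=\Delta_qU$ satisfies
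\begin{equation}\label{block}
\partial_tU_q+\frac1\eps LU_q=F_q:=-\sum_kA_k(U)\partial_kU_q-R_q,\qquad R_q=\sum_k[\Delta_q,A_k(U)]\partial_kU.
\end{equation}
Since $A_k(U)$ is linear in $U$, Lemma \ref{comm} of the Appendix gives
\begin{equation}\label{Rq}
\|R_q\|_{L^2}\lesssim\|\nabla U\|_{L^\infty}\sum_{j\ge q-3}\|U_j\|_{L^2}.
\end{equation}

\begin{prop}\label{energy}
Let $X=B_{2,p}^{\frac52,\Psi}$, where $p\in\{1,2\}$ and $\Psi$ is admissible with constant $K$. If $U_0\in X$, then $U\in C([0,T];X)$ and
$$
\|U\|_{\widetilde L^\infty_TX}\le\|U_0\|_X\,e^{C_KV(T)}.
$$
In particular $\|U(t)\|_{\Bc}\le Me^{CV(t)}$.
\end{prop}

\begin{proof}
Take the $L^2$ inner product of \eqref{block} with $U_q$. The operator $L$ is skew-symmetric and the matrices $A_k$ are symmetric, so an integration by parts and \eqref{Rq} give
$$
\|U_q\|_{L^\infty_tL^2}\le\|U_q(0)\|_{L^2}+C\int_0^t\|\nabla U\|_{L^\infty}\sum_{j\ge q-3}\|U_j\|_{L^2}\,d\tau.
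$$
The weights $w_q=\Psi(q)2^{\frac52q}$ satisfy $w_q\le K^32^{-\frac52(j-q)}w_j$ for $j\ge q-3$. By Young's inequality for sequences,
$$
\|U(t)\|_X\le\|U\|_{\widetilde L^\infty_tX}\le\|U_0\|_X+C_K\int_0^t\|\nabla U\|_{L^\infty}\|U\|_X\,d\tau.
$$
If $\Psi$ is bounded, then $\Bc\hookrightarrow X$, so all terms are finite and Gronwall's lemma gives the estimate. In general, apply this to $\min(\Psi,n)$, which is admissible with the same constant, and let $n\to\infty$. Continuity in time follows from the observation after Definition \ref{defB}.
\end{proof}

\section{Strichartz estimates}

We need only the following weak form of the Strichartz estimate. Its proof is the usual $TT^*$ argument \cite{GV}.

\begin{lem}\label{disp}
Let $\sigma\in]0,\frac12[$ and $\lambda>0$. If $f\in L^2$ has its spectrum in $\{|\xi|\le\lambda\}$, then
$$
\int_0^\infty e^{-\lambda t}\big\|e^{\pm\frac{it}\eps|\DD|}f\big\|_{L^\infty}dt\le C_\sigma\,\eps^\sigma\lambda^{\frac12}\|f\|_{L^2}.
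$$
\end{lem}

\begin{proof}
By scaling and conjugation we may take $\lambda=1$ and the sign $+$. Let $\tilde\chi=\chi(\cdot/2)$, so that $\tilde\chi(\DD)f=f$. In polar coordinates, the convolution kernel of $\tilde\chi^2(\DD)e^{it|\DD|}$ is
$$
H_t(x)=\frac1{4\pi^2}\int_{-1}^1\phi(t+\mu|x|)\,d\mu,\qquad\phi(s)=\int_0^\infty e^{is\tau}\tilde\chi^2(\tau)\tau^2d\tau.
$$
Two integrations by parts give $|\phi(s)|\lesssim(1+|s|)^{-2}$. Thus $|H_t(x)|\lesssim(1+|t|)^{-2}$ when $|x|\le|t|/2$. Otherwise $|H_t(x)|\lesssim\min(\|\phi\|_{L^\infty},\|\phi\|_{L^1}/|x|)$. In both cases
$$
|H_t(x)|\lesssim\min(1,|t|^{-1})\le|t|^{-2\sigma}.
$$
Let $g$ be a test function on $]0,\infty[\times\RR^3$ with $\|g(t)\|_{L^1}\le e^{-t}$, and put $G=\int\tilde\chi(\DD)e^{-\frac{it}\eps|\DD|}g(t)\,dt$. Then
$$
\|G\|_{L^2}^2=\iint\big\langle H_{\frac{s-t}\eps}\star g(t),g(s)\big\rangle\,dt\,ds\lesssim\eps^{2\sigma}\int_0^\infty\!\!\int_0^\infty\frac{e^{-t-s}}{|t-s|^{2\sigma}}\,dt\,ds\le C_\sigma\eps^{2\sigma}.
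$$
Since $\int\langle e^{\frac{it}\eps|\DD|}f,g(t)\rangle\,dt=\langle f,G\rangle$, the lemma follows by taking the supremum over $g$.
\end{proof}

We measure the acoustic part by
$$
W(T)=\|(\QQ v,c)\|_{L^1_TB^1_{\infty,1}}.
$$
The next proposition bounds it by a power of $\eps$, using the critical norm alone.

\begin{prop}\label{acoustic}
For every $\sigma\in]0,\frac12[$ we have
$$
W(T)\le C_\sigma\,\eps^\sigma M^2(1+T)\,e^{CV(T)}.
$$
\end{prop}

\begin{proof}
Let $\Pi_\pm$ be the Fourier multiplier whose symbol is the orthogonal projection of $\mathbb C^4$ onto the line spanned by $(\xi/|\xi|,\pm1)$. These operators are contractions of $L^2$, and
$$
\Pi_\pm L=\pm i|\DD|\Pi_\pm,\qquad\Pi_+U+\Pi_-U=(\QQ v,c).
$$
Fix $q\ge-1$ and a sign. Put $\Gamma=\Pi_\pm U_q$ and $\lambda=2^{q+1}$. We apply $\Pi_\pm$ to \eqref{block} and add $\lambda\Gamma$ to both sides:
$$
\Big(\partial_t+\lambda\pm\frac i\eps|\DD|\Big)\Gamma=\Pi_\pm F_q+\lambda\Gamma.
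$$
With $E(t)=e^{-\lambda t}e^{\mp\frac{it}\eps|\DD|}$, Duhamel's formula reads
$$
\Gamma(t)=E(t)\Gamma(0)+\int_0^tE(t-\tau)\big(\Pi_\pm F_q+\lambda\Gamma\big)(\tau)\,d\tau.
$$
Both $\Gamma$ and $F_q$ have their spectrum in $\{|\xi|\le\lambda\}$; for $F_q$ this is seen from the left-hand side of \eqref{block}. Lemma \ref{disp} and Fubini's theorem therefore give
$$
\|\Gamma\|_{L^1_TL^\infty}\le C_\sigma\eps^\sigma2^{\frac q2}\Big(\|U_q(0)\|_{L^2}+\|F_q\|_{L^1_TL^2}+2^q\|U_q\|_{L^1_TL^2}\Big).
$$
By \eqref{block} and \eqref{Rq} we have $\|F_q\|_{L^2}\lesssim2^q\|U\|_{\Lip}\sum_{j\ge q-3}\|U_j\|_{L^2}$. Multiplying by $2^q$ and summing over $q$ and the two signs, we get
$$
W(T)\le C_\sigma\eps^\sigma\Big(\|U_0\|_{B_{2,1}^{\frac32}}+\int_0^T\big(1+\|U\|_{\Lip}\big)\|U\|_{\Bc}\,dt\Big).
$$
We conclude with the embedding $\Bc\hookrightarrow\Lip$ and Proposition \ref{energy}.
\end{proof}

\section{Axisymmetric flows}

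\subsection{Persistence of the geometry}
Let $(r,\theta,z)$ be the cylindrical coordinates and $(e_r,e_\theta,e_z)$ the associated basis. We regard $r$ as the function $x\mapsto(x_1^2+x_2^2)^{\frac12}$ on $\RR^3$.

\begin{defi}
The pair $(v,c)$ is \emph{axisymmetric without swirl} if $v=v^r(r,z)e_r+v^z(r,z)e_z$ and $c=c(r,z)$.
\end{defi}

Equivalently, $(v,c)$ is fixed by the transformations $(v,c)\mapsto(\mathcal R^{-1}v\circ\mathcal R,\,c\circ\mathcal R)$, where $\mathcal R$ runs over the rotations around $(Oz)$ and the reflections in planes containing $(Oz)$. These transformations preserve \eqref{CE}, so by uniqueness the solution keeps the symmetry of its data. We assume this symmetry in the rest of the section. The fields $\PP v$ and $\QQ v$ have it too, since $\PP$ and $\QQ$ commute with the transformations.

If a $C^1$ vector field $f$ satisfies $f(\mathcal Rx)=\mathcal Rf(x)$ for all rotations around $(Oz)$, then differentiating in the angle gives $re_\theta\cdot\nabla f=e_z\times f$. This yields the well-known inequality
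\begin{equation}\label{axis}
|(f^1,f^2)|\le r\,|\nabla f|.
\end{equation}
In particular $|v^r|\le r|\nabla v|$, and likewise for $\QQ v$.

\subsection{Dynamics of the vorticity}
Let $\psi=\psi(t,\cdot)$ be the flow of $v$. It is a $C^1$ diffeomorphism, and $\psi$ and $\psi^{-1}$ have Lipschitz constants at most $e^{V(t)}$. Since $\partial_t(r\circ\psi)=v^r\circ\psi$, the flow preserves the axis and its complement. Off the axis,
\begin{equation}\label{radius}
\frac{r\circ\psi}{r}=\exp\int_0^t\frac{v^r}r\big(\tau,\psi(\tau,\cdot)\big)d\tau\ \ge\ e^{-V(t)}.
\end{equation}
Suppose that
\begin{equation}\label{small}
\eps\bar\gamma\,\|c(t)\|_{\Lip}\le\tfrac12\qquad\hbox{for }t\in[0,T],
\end{equation}
and introduce the density $\rho=(1+\eps\bar\gamma c)^{1/\bar\gamma}$. By \eqref{small} we have $\|\log\rho(t)\|_{\Lip}\lesssim1$. The second equation of \eqref{CE} says that $(\partial_t+v\cdot\nabla)\log\rho=-\diver v$. Consequently
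\begin{equation}\label{jac}
\det\nabla\psi=\exp\int_0^t(\diver v)\big(\tau,\psi(\tau,\cdot)\big)d\tau=\frac{\rho_0}{\rho(t)\circ\psi}\in[C^{-1},C].
\end{equation}
The vorticity has the form $\Omega=\curl v=\Omega^\theta(r,z)e_\theta$, so that $\Omega\cdot\nabla v=\frac{v^r}r\Omega$. Taking the curl of the first equation of \eqref{CE}, we find
$$
\partial_t\Omega+v\cdot\nabla\Omega=\Big(\frac{v^r}r-\diver v\Big)\Omega.
$$
The function $\Omega$ is continuous and belongs to $H^1(]0,T[\times\RR^3)$, so we may integrate this equation along the flow. By \eqref{radius} and \eqref{jac} we obtain, off the axis,
\begin{equation}\label{cauchy}
\Omega(t)\circ\psi=m\,\Omega_0,\qquad m:=\frac{r\circ\psi}r\cdot\frac{\rho(t)\circ\psi}{\rho_0}.
\end{equation}

\subsection{Logarithmic estimate}
We now show that the Lipschitz norm of the incompressible part grows only linearly with $V$.

\begin{prop}\label{log}
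There is a constant $C_1=C_1(\bar\gamma)$ with the following property. If \eqref{small} holds and $W(T)\le1$, then for $t\in[0,T]$,
$$
\|\nabla\PP v(t)\|_{L^\infty}\le C_1Me^{C_1Mt}\big(1+V(t)\big).
$$
\end{prop}

\begin{proof}
Put $u=\PP v$, so that $\curl u=\Omega$, and set
$$
f_q=\Delta_q\Omega_0,\qquad b_q=2^{\frac32q}\|f_q\|_{L^2},\qquad\Omega_q(t)=(mf_q)\circ\psi^{-1}.
$$
Then $\sum_qb_q\lesssim M$, and $\Omega=\sum_q\Omega_q$ by \eqref{cauchy}. Bernstein's inequalities give
\begin{equation}\label{fq}
\|f_q\|_{L^\infty}\lesssim b_q,\qquad\|\nabla f_q\|_{L^2}\lesssim2^{-\frac q2}b_q,\qquad\|\nabla f_q\|_{L^\infty}\lesssim2^qb_q.
\end{equation}
Like $\Omega_0$, the field $f_q$ is horizontal and commutes with the rotations around $(Oz)$, because the kernel of $\Delta_q$ is radial. Hence \eqref{axis} gives
\begin{equation}\label{fqaxis}
|f_q|\le r\,|\nabla f_q|.
\end{equation}

{\bf Step 1: the size of $m$.} By \eqref{jac}, \eqref{cauchy} and \eqref{fqaxis},
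$$
\frac{|\Omega_q|}r\circ\psi=\frac{\rho(t)\circ\psi}{\rho_0}\,\frac{|f_q|}r\lesssim|\nabla f_q|.
$$
As the Jacobian is bounded, \eqref{fq} gives $\|\Omega_q/r\|_{L^2}\lesssim2^{-\frac q2}b_q$ and $\|\Omega_q/r\|_{L^\infty}\lesssim2^qb_q$. We apply Lemma \ref{radial} of the Appendix and split the $q$-th integral at $|x-y|=2^{-q}$:
$$
\Big|\frac{u^r}r(x)\Big|\lesssim\sum_q\int_{\RR^3}\frac{|\Omega_q/r|(y)}{|x-y|^2}\,dy
\lesssim\sum_q\Big(2^{-q}\Big\|\frac{\Omega_q}r\Big\|_{L^\infty}+2^{\frac q2}\Big\|\frac{\Omega_q}r\Big\|_{L^2}\Big)\lesssim M.
$$
Moreover $\|(\QQ v)^r/r\|_{L^1_TL^\infty}\lesssim W(T)\le1$ by \eqref{axis}. It follows from \eqref{radius} and \eqref{jac} that
$$
0<m\le N:=Ce^{CMt}.
$$

{\bf Step 2: three norms of $\Omega_q$.} Write $V=V(t)$. We claim that
\begin{equation}\label{three}
\|\Omega_q\|_{L^2}\lesssim N2^{-\frac32q}b_q,\qquad
\|\Omega_q\|_{L^\infty}\lesssim Nb_q,\qquad
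\|\nabla\Omega_q\|_{L^\infty}\lesssim Ne^{3V}2^qb_q.
\end{equation}
The first two bounds follow from Step 1, \eqref{jac} and \eqref{fq}. For the third, differentiate
$$
\log m=\log(r\circ\psi)-\log r+(\log\rho(t))\circ\psi-\log\rho_0.
$$
Using $|\nabla r|=1$, the Lipschitz bounds on $\psi$ and $\log\rho$, and \eqref{radius}, we get $|\nabla m|\lesssim Ne^{2V}(1+\frac1r)$. The singular factor is absorbed by \eqref{fqaxis}:
$$
|\nabla(mf_q)|\lesssim Ne^{2V}\Big(|\nabla f_q|+|f_q|+\frac{|f_q|}r\Big)\lesssim Ne^{2V}2^qb_q.
$$
This holds off the axis. Since the axis has codimension two, $mf_q$ extends to a Lipschitz function on $\RR^3$ with the same bound. Composing with $\psi^{-1}$ costs one more factor $e^V$, which proves \eqref{three}.

{\bf Step 3: summation.} By \eqref{three} and Bernstein's inequalities, for $j\ge0$,
$$
\|\Delta_j\Omega_q\|_{L^\infty}\lesssim Nb_q\min\big(2^{\frac32(j-q)},\ 1,\ e^{3V}2^{q-j}\big).
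$$
We use the first bound for $j\le q$, the second for $q<j\le q+5V$, and the third for $j>q+5V$. Since $e^3<2^5$, the sum over $j$ is at most $CNb_q(1+V)$. By \eqref{BS},
$$
\|\nabla u\|_{L^\infty}\lesssim\sum_q\Big(\|\Omega_q\|_{L^2}+\sum_{j\ge0}\|\Delta_j\Omega_q\|_{L^\infty}\Big)\lesssim NM(1+V),
$$
which is the desired estimate.
\end{proof}

\section{Critical and sub-critical regularities}

We now prove Theorem \ref{main}, and restore the subscript $\eps$. Existence and uniqueness are given by Proposition \ref{local}, and part $(2)$ by Proposition \ref{energy}.

\subsection{Lower bound of $T_\eps$}
Put $\ell=\log\frac1\eps$ and $\kappa=\frac1{2C_1}$, so that $e^{C_1M\tilde T_\eps}=\sqrt{\log\ell}$. Let $T\le\tilde T_\eps$ be such that
$$
T<T_\eps\qquad\hbox{and}\qquad V_\eps(T)\le\sqrt\ell.
$$
Fix $\sigma'\in]\sigma,\frac12[$. Both $e^{C\sqrt\ell}$ and $\tilde T_\eps$ grow more slowly than any power of $\frac1\eps$. So for $\eps\le\eps_0(\bar\gamma,M,\sigma)$, Propositions \ref{energy} and \ref{acoustic} give
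\begin{equation}\label{boot}
\eps\bar\gamma\|c_\eps\|_{L^\infty_T\Lip}\le C\eps Me^{C\sqrt\ell}\le\tfrac12,\qquad
W_\eps(T)\le C_{\sigma'}\eps^{\sigma'}M^2(1+\tilde T_\eps)e^{C\sqrt\ell}\le\eps^\sigma.
\end{equation}
Proposition \ref{log} therefore applies. Since $V_\eps(t)\le\|\nabla\PP v_\eps\|_{L^1_tL^\infty}+CW_\eps(t)$, we obtain
$$
1+V_\eps(t)\le C+\int_0^tC_1Me^{C_1M\tau}\big(1+V_\eps(\tau)\big)d\tau,\qquad t\le T.
$$
By Gronwall's lemma,
\begin{equation}\label{Vbound}
V_\eps(t)\le C\exp\big(e^{C_1Mt}\big),\qquad t\le T.
\end{equation}
In particular $V_\eps(T)\le C\exp\sqrt{\log\ell}\le\frac12\sqrt\ell$, after decreasing $\eps_0$.

As $V_\eps$ is continuous and $V_\eps(0)=0$, it follows that $V_\eps\le\frac12\sqrt\ell$ on all of $[0,\tilde T_\eps]\cap[0,T_\eps[$. The blow-up criterion of Proposition \ref{local} then gives $T_\eps>\tilde T_\eps$. Hence \eqref{boot} and \eqref{Vbound} hold with $T=\tilde T_\eps$, and part $(1)$ is proved.

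\begin{Rema}\label{large}
For every $\eps\in]0,1]$, Proposition \ref{energy} gives $V_\eps'\le CMe^{CV_\eps}$. So there is $T_0=T_0(\bar\gamma,M)>0$ with $T_\eps>T_0$ and $V_\eps(T_0)\le1$. By Proposition \ref{acoustic}, part $(1)$ thus extends to the whole range $\eps<e^{-e}$ where the triple logarithm is positive, if we decrease $\kappa$ and replace $\eps^\sigma$ by $C_0\eps^\sigma$. The new constants depend only on $\bar\gamma$, $M$ and $\sigma$.
\end{Rema}

\subsection{Incompressible limit}
Fix $T>0$, and let $\eps\le\eps_0$ be so small that $\tilde T_\eps\ge T$. Here $C_T$ denotes constants independent of $\eps$. By \eqref{Vbound} and Proposition \ref{energy},
\begin{equation}\label{unif}
\|U_\eps\|_{\widetilde L^\infty_T\Bc}\le C_T.
\end{equation}
The field $u_\eps=\PP v_\eps$ satisfies
$$
\partial_tu_\eps+\PP(u_\eps\cdot\nabla u_\eps)=g_\eps:=-\PP\big(u_\eps\cdot\nabla\QQ v_\eps+\QQ v_\eps\cdot\nabla v_\eps\big),
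$$
and by \eqref{boot} and \eqref{unif},
$$
\|g_\eps\|_{L^1_TL^2}\lesssim\|v_\eps\|_{L^\infty_TH^1}W_\eps(T)\le C_T\eps^\sigma.
$$
Subtract the equations for two values $\eps,\eps'$ and take the inner product with $u_\eps-u_{\eps'}$. Since these fields are divergence free,
$$
\frac d{dt}\|u_\eps-u_{\eps'}\|_{L^2}\le\|\nabla u_{\eps'}\|_{L^\infty}\|u_\eps-u_{\eps'}\|_{L^2}+\|g_\eps-g_{\eps'}\|_{L^2}.
$$
By \eqref{unif} we have $\|\nabla u_{\eps'}\|_{L^\infty}\le C_T$, and therefore
\begin{equation}\label{cauchyseq}
\|u_\eps-u_{\eps'}\|_{L^\infty_TL^2}\le C_T\big(\|\PP v_{0,\eps}-\PP v_{0,\eps'}\|_{L^2}+\eps^\sigma+\eps'^{\,\sigma}\big).
\end{equation}
Thus $u_\eps$ converges in $C([0,T];L^2)$ to a divergence-free field $v$ with $v(0)=v_0$. By interpolation with \eqref{unif}, the convergence holds in $C([0,T];H^2)$. So $\partial_tv+\PP(v\cdot\nabla v)=0$, which is \eqref{IE}.

Fatou's lemma and \eqref{unif} give $\|v\|_{\widetilde L^\infty_T\Bc}<\infty$, hence $v\in C([0,T];\Bc)$. If the data are bounded in $X$, the same argument with Proposition \ref{energy} gives $v\in C([0,T];X)$. The $L^2$ estimate above, with zero sources, shows that $v$ is the only solution in $C([0,T];\Bc)$. Finally, $T$ is arbitrary, and letting $\eps'\to0$ in \eqref{cauchyseq} gives the stated rate. This completes the proof of Theorem \ref{main}.\qed

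\section{Appendix}

The first lemma is a form of the classical commutator estimate.

\begin{lem}\label{comm}
For $f,g\in\Bc$ and $q\ge-1$,
$$
\|[\Delta_q,f]\partial_kg\|_{L^2}\lesssim\|\nabla g\|_{L^\infty}\sum_{j\ge q-3}\|\Delta_jf\|_{L^2}+\|\nabla f\|_{L^\infty}\sum_{j\ge q-3}\|\Delta_jg\|_{L^2}.
$$
\end{lem}

\begin{proof}
Write $f=f^\flat+f^\sharp$, with $f^\flat=S_{q-3}f$ and $f^\sharp=\sum_{j\ge q-3}\Delta_jf$, and split $g$ in the same way. The functions $g^\flat$ and $f^\flat\partial_kg^\flat$ vanish if $q\le2$, and otherwise have their spectrum in $\{|\xi|\le2^{q-2}\}$. In both cases $\Delta_q$ annihilates them, so
$$
[\Delta_q,f]\partial_kg=[\Delta_q,f^\sharp]\partial_kg+[\Delta_q,f^\flat]\partial_kg^\sharp.
$$
By H\"older's inequality, the first term is bounded in $L^2$ by $C\|f^\sharp\|_{L^2}\|\nabla g\|_{L^\infty}$. Let $h_q$ be the kernel of $\Delta_q$. After an integration by parts, the second term equals
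$$
\int_{\RR^3}\Big((\partial_kh_q)(x-y)\big(f^\flat(y)-f^\flat(x)\big)-h_q(x-y)\,\partial_kf^\flat(y)\Big)g^\sharp(y)\,dy.
$$
The functions $|x||\nabla h_q|+|h_q|$ are bounded in $L^1$ uniformly in $q$. By Young's inequality, this term is bounded in $L^2$ by $C\|\nabla f\|_{L^\infty}\|g^\sharp\|_{L^2}$.
\end{proof}

The second lemma is due to Shirota and Yanagisawa \cite{SY}; see also \cite{Danchin,AHK} for its use at critical regularity. We prove it by a reflection.

\begin{lem}\label{radial}
Let $u\in\Bc$ be divergence free and axisymmetric without swirl, and let $\Omega=\curl u$. Then, off the axis,
$$
\Big|\frac{u^r}r(x)\Big|\le\frac3{2\pi}\int_{\RR^3}\frac{|\Omega/r|(y)}{|x-y|^2}\,dy.
$$
\end{lem}

\begin{proof}
By symmetry we may take $x=(a,0,z)$ with $a>0$. Put $\alpha=\Omega^\theta/r$, so that $\Omega(y)=\alpha(y)(-y_2,y_1,0)$. As $\Omega\in L^2\cap L^\infty$, the Biot--Savart integral converges absolutely and gives
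$$
u^r(x)=u^1(x)=\frac1{4\pi}\int_{\RR^3}\alpha(y)\frac{y_1(z-y_3)}{|x-y|^3}\,dy.
$$
Let $\bar x=(-a,0,z)$, $d=|x-y|$ and $\bar d=|\bar x-y|$. Since $\alpha$ is even in $y_1$,
$$
u^r(x)=\frac1{4\pi}\int_{y_1>0}\alpha(y)\,y_1(z-y_3)\Big(\frac1{d^3}-\frac1{\bar d^3}\Big)dy.
$$
For $y_1>0$ we have $d\le\bar d\le d+2a$, $y_1\le\bar d$ and $|z-y_3|\le d$. The inequality $1-s^3\le3(1-s)$, with $s=d/\bar d$, then yields
$$
y_1|z-y_3|\Big(\frac1{d^3}-\frac1{\bar d^3}\Big)\le\bar d\,d\cdot\frac{3(\bar d-d)}{d^3\,\bar d}\le\frac{6a}{d^2}.
$$
Dividing by $a=r(x)$ gives the result.
\end{proof}

\end{document}
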